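\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\des}{des}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CC}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\fS}{\mathfrak S}
\newcommand{\tX}{\widetilde X}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\tF}{\widetilde F}

\title[Nagai's models of a relative symmetric product]
{A short construction of Nagai's models of a relative symmetric product}
\author{Claude}
\date{Autonomous unpublished manuscript}

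\begin{document}

\begin{abstract}
We give short proofs of Nagai's theorems on the Gorenstein canonical model and
the minimal model of the relative symmetric product of the degeneration of
surfaces $xy=t$. The singularities of both models are read off from one
invariant volume form. We also find the generating function of the stringy
$E$-polynomials.
\end{abstract}

\maketitle

\section*{Introduction}

The symmetric product of a smooth surface has a crepant resolution, the Hilbert
scheme of points \cite{F1,Be}. When the surface degenerates, one would like a
family that plays the same role for the relative symmetric product. Nagai
\cite{N2} found one for the local semistable degeneration
$(x,y,z)\mapsto xy$. His main result is that the $n$-th relative symmetric
product $X^{(n)}$ has projective modifications
\[
Y^{(n)}\longrightarrow Z^{(n)}\longrightarrow X^{(n)}
\]
with Gorenstein quotient singularities and $V$-normal crossing central fibers,
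where $Z^{(n)}$ is canonical and small over $X^{(n)}$ (\cite{N2}, Theorem 2.10),
and $Y^{(n)}$ is a crepant terminal model whose general fiber is the Hilbert
scheme (\cite{N2}, Theorem 4.1).

The proof in \cite{N2} resolves the relative self-product by an inductive
sequence of toric blowing-ups and identifies the result with a vector bundle
over the toric variety of the Coxeter complex. It then finds the fixed loci of
every permutation, together with the eigenvalues along them. The minimal model
is glued from local pieces using Haiman's description of the Hilbert scheme as
an $\fS_n$-Hilbert scheme \cite{H2}, and terminality comes from the age
criterion. A second route, due to Gulbrandsen, Halle, Hulek and Zhang
\cite{GHH,GHHZ} and building on Li and Wu \cite{LW}, goes through expanded
degenerations and an analysis of GIT stability. It applies to global
degenerations, and it leads to the same models by a further comparison theorem
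\cite{N3}. Tschanz \cite{T} has extended the method of expansions to triple
points.

In this article we prove both theorems in full by a shorter argument. After
introducing an invariant volume form $\omega$ (\S1), we resolve the
self-product in one step, as the graph of the ratios $x_j/x_i$. The form
$\omega$ is the standard volume form in every chart of this graph, and the first
theorem follows at once (\S2, Theorem \ref{canonical}). For the second theorem
(\S4, Theorem \ref{minimal}), we define $Y^{(n)}$ globally as the $\Proj$ of an
algebra of functions vanishing along the diagonals, so that there is nothing to
glue and no group action to lift. One change of coordinates identifies this
$\Proj$ locally, and one inequality for the order of $\omega$ shows that it is
terminal. These proofs use no fans, no classification of fixed loci, no ages, no
GIT, and no result of \cite{H2}. Apart from generalities on finite quotients,
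they rely only on the classical facts about $\Hilb^k(\CC^2)$ stated in
\S\ref{hilb}.

Several ingredients have earlier sources. The resolution of the self-product is
the same variety as Nagai's, and the idea of dividing first by a Young subgroup
of a stabilizer and then by the remaining group is also his (\cite{N2},
\S\S4.4--4.6). Our presentation of the resolution imitates the usual embedding
of the permutohedral variety in a product of projective lines (see \cite{BB}).
The use of an invariant form goes back to Beauville \cite{Be}, and logarithmic
forms on degenerations of Hilbert schemes appear in \cite{N1,GHHZ}. The $\Proj$
is an elementary variant of Haiman's description of the Hilbert--Chow morphism
as a blowing-up \cite{H1}.

Section 3 is a complement and is not used in \S4. Nagai expresses the stringy
$E$-polynomial of $Z^{(n)}$ as a sum over partitions, angle types and cosets,
and asks for the generating function (\cite{N2}, Theorem 3.14 and Remark
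3.17.1). Instead of rederiving that sum, we compute the generating function
directly from the charts (Theorem \ref{series}). Related formulas for motivic
zeta functions of Hilbert schemes are due to Pagano \cite{P}.

\section{Symmetric product and its volume form}

\subsection{}\label{setting}
Consider the family $\CC^3\to B=\CC$ given by $t=xy$. Its $n$-fold fiber product
is
\[
\tX^{(n)}=\{(x_i,y_i,z_i)_{1\leqslant i\leqslant n}\in\CC^{3n}\mid
x_1y_1=\dots=x_ny_n\},
\]
and its relative symmetric product is $X^{(n)}=\tX^{(n)}/\fS_n$. We usually omit
the superscript $(n)$. We write $t$ for the function $x_iy_i$, on these
varieties and on their modifications; the \emph{central fiber} is the divisor
$t=0$. As $\tX$ is flat over $B$, it is an integral variety with dense open
subset
\[
\{t\neq0\}\cong\CC^*\times(\CC^*\times\CC)^n,
\]
on which $(t,(x_i,z_i)_i)$ are coordinates. Since $2$-forms commute, the
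rational form of top degree
\begin{equation}\label{omega}
\omega=dt\wedge\bigwedge_{i=1}^n\Bigl(\frac{dx_i}{x_i}\wedge dz_i\Bigr)
\end{equation}
is $\fS_n$-invariant.

\subsection{}\label{hurwitz}
We recall two generalities on a finite group $G$ acting faithfully on a smooth
quasi-projective variety $M$. Let $F$ be a prime divisor over $M/G$, that is, on
a normal variety with a birational morphism to $M/G$. Normalizing that variety
in $\CC(M)$, we obtain a prime divisor $\tF$ over $M$ that lies above $F$, with
some ramification index $e$. For an invariant rational form $\eta\neq0$ of top
degree, the Hurwitz formula reads
\begin{equation}\label{RH}
\ord_{\tF}\eta+1=e\,(\ord_F\eta+1).
\end{equation}
Secondly, a divisor on a variety has \emph{$V$-normal crossings} if, locally
analytically, the pair is the quotient of a normal crossing pair by a finite
linear group without pseudo-reflections (\cite{S}, Definition (1.16)). The
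following lemma is standard.

\begin{lemma}\label{quotient}
Let a finite group $G$ act on a smooth quasi-projective variety $M$, preserving
a nowhere vanishing regular form $\eta$ of top degree. Then $M/G$ has only
Gorenstein canonical quotient singularities, and $\eta$ generates its canonical
sheaf. The image of a $G$-invariant normal crossing divisor has $V$-normal
crossings.
\end{lemma}

\begin{proof}
We may assume that the action is faithful. The stabilizer of a point $q$ acts
linearly in suitable analytic coordinates. It preserves $\eta(q)\neq0$, so it
lies in $SL(T_qM)$ and contains no pseudo-reflection. This gives the last
assertion. It also shows that $M\to M/G$ is \'etale in codimension one, so
$\eta$ descends to a generator of the canonical sheaf. Quotient singularities
are Cohen--Macaulay, hence $M/G$ is Gorenstein. The discrepancy of a divisor $F$
over $M/G$ is the integer $\ord_F\eta$, which is non-negative because the left
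hand side of \eqref{RH} is positive.
\end{proof}

\section{Canonical model as a graph}

\subsection{}\label{graph}
Let $\tZ=\tZ^{(n)}$ be the closure of the graph of the rational map
\[
(x_j/x_i)_{i<j}:\tX\dashrightarrow(\mathbb P^1)^{\binom n2}.
\]
The group $\fS_n$ permutes these ratios up to inversion. Hence it acts on $\tZ$,
and the projection $\tZ\to\tX$ is an equivariant projective birational morphism.
For $\sigma\in\fS_n$, let $U_\sigma\subset\tZ$ be the open subset on which
$x_{\sigma(j)}/x_{\sigma(i)}\neq\infty$ for all $i<j$. These subsets are the
translates of $U_{\id}$.

\begin{proposition}\label{charts}
The subsets $U_\sigma$ cover $\tZ$, and $U_{\id}$ is an affine space with
coordinates $z_1,\dots,z_n$ and
\[
u_0=x_1,\qquad u_k=x_{k+1}/x_k\quad(0<k<n),\qquad u_n=y_n.
\]
The morphism $\tZ\to\tX$ is a small resolution.
\end{proposition}

\begin{proof}
For $q\in\tZ$, write $i\preceq_q j$ if $x_j/x_i$ is regular at $q$. This
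relation is transitive, and any two indices are comparable because $x_j/x_i$ is
a morphism to $\mathbb P^1$. We can therefore list the indices so that
$\sigma(1)\preceq_q\dots\preceq_q\sigma(n)$, which means that $q\in U_\sigma$.

The variety $U_{\id}$ is closed in $\tX\times\CC^{\binom n2}$, so it is affine,
and its ring is generated by the $x_i,y_i,z_i$ and the $x_j/x_i$ with $i<j$.
The $u_k$ are among these generators, and
\begin{equation}\label{monomials}
x_i=u_0\cdots u_{i-1},\qquad y_i=u_i\cdots u_n,\qquad
x_j/x_i=u_i\cdots u_{j-1}.
\end{equation}
Thus the ring is generated by the $2n+1$ functions $u_k,z_i$. They are
algebraically independent because $\dim\tZ=2n+1$.

Where no pair $(x_i,y_i)$ vanishes, each ratio $x_j/x_i=y_i/y_j$ is already a
morphism from $\tX$ to $\mathbb P^1$, so $\tZ\to\tX$ is an isomorphism there.
By \eqref{monomials}, the locus $x_i=y_i=0$ has codimension two in $\tZ$.
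\end{proof}

\begin{theorem}[Nagai]\label{canonical}
Let $Z=Z^{(n)}=\tZ/\fS_n$. Then $Z\to X$ is a small projective birational
morphism, the singularities of $Z$ are Gorenstein canonical quotient
singularities, and the central fiber of $Z\to B$ has $V$-normal crossings.
Moreover, $\omega$ generates the canonical sheaf of $Z$.
\end{theorem}

\begin{proof}
The first assertion passes from $\tZ\to\tX$ to the finite quotients. On
$U_{\id}$ we have $x_i=u_0\cdots u_{i-1}$ and $t=u_0\cdots u_n$. The matrix of
exponents is unitriangular, so
\begin{align*}
\omega&=\pm\,t\,\frac{du_0}{u_0}\wedge\dots\wedge\frac{du_n}{u_n}\wedge
dz_1\wedge\dots\wedge dz_n\\
&=\pm\,du_0\wedge\dots\wedge du_n\wedge dz_1\wedge\dots\wedge dz_n.
\end{align*}
By symmetry, $\omega$ is regular and nowhere zero on all of $\tZ$, and $t=0$ is
a reduced normal crossing divisor. Now apply Lemma \ref{quotient}.
\end{proof}

\begin{remark}
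The monomials $u_0,\dots,u_n$ form the basis dual to the generators of the cone
$\delta^{(n)}$ in \cite{N2}, \S2.3, whose translates are the maximal cones of
Nagai's fan. So our $\tZ^{(n)}$ and $Z^{(n)}$ are the varieties so denoted
there.
\end{remark}

\section{Generating function of stringy $E$-polynomials}

\subsection{}
Let $E$ denote the Hodge--Deligne polynomial of cohomology with compact support.
Put $\LL=E(\CC)$ and $\mathbf e(\theta)=\exp(2\pi\sqrt{-1}\,\theta)$. The
\emph{age} of a linear map of finite order with eigenvalues
$\mathbf e(\alpha_j)$, $0\leqslant\alpha_j<1$, is $\sum\alpha_j$. Let $I_a$ be
the variety of pairs $(g,q)\in\fS_n\times\tZ$ such that $g$ fixes $q$ and has
age $a$ on the cotangent space at $q$. The group $\fS_n$ acts on $I_a$, by
conjugation on the first factor. Batyrev's formula (\cite{Ba}, Theorem 7.5),
which serves as the definition in \cite{N2}, is
\begin{equation}\label{batyrev}
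E_{st}(Z)=\sum_a E(I_a/\fS_n)\,\LL^a .
\end{equation}
(Using tangent spaces instead amounts to replacing $g$ by $g^{-1}$.) We shall
also use that $E(V/G)=\LL^rE(M/G)$ for a vector bundle $V\to M$ of rank $r$
that is equivariant under a finite group $G$. This follows by taking invariants
in the Thom isomorphism.

\subsection{}
We begin with a torus. Let $T_k=(\CC^*)^k/\CC^*$, and for
$\theta\in\mathbb Q\cap[0,1)$ put
\begin{gather*}
J_{k,\theta}=\{(g,[x])\in\fS_k\times T_k\mid
x_{g(i)}=\mathbf e(\theta)x_i\text{ for all }i\},\\
b_\theta=\sum_{k\geqslant1}E(J_{k,\theta}/\fS_k)\,s^k,\qquad
p_j=\frac{1-s^j}{1-\LL s^j}.
\end{gather*}

\begin{lemma}\label{block}
We have $1+(\LL-1)b_\theta=\prod p_j$, where $j$ runs over the positive integers
with $j\theta\in\mathbb Z$.
\end{lemma}

\begin{proof}
The variety $(\CC^*)^k$ is the complement of the zero section in an equivariant
line bundle on $T_k$. So replacing $T_k$ by $(\CC^*)^k$ multiplies
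$E(J_{k,\theta}/\fS_k)$ by $\LL-1$. Suppose that $g$ has $m_j$ cycles of length
$j$. The equations $x_{g(i)}=\mathbf e(\theta)x_i$ are solvable exactly when
$j\theta\in\mathbb Z$ for every length $j$ that occurs, and then each cycle
contributes a factor $\CC^*$ to the space of solutions. The centralizer of $g$
multiplies the factors by powers of $\mathbf e(\theta)$ and permutes those of
equal length, so the quotient is isomorphic to $\prod_j\Sym^{m_j}(\CC^*)$.
Finally, $\Sym^m(\CC^*)\cong\CC^{m-1}\times\CC^*$ for $m\geqslant1$, whence
$\sum_{m\geqslant0}E(\Sym^m(\CC^*))s^{jm}=p_j$.
\end{proof}

\subsection{}
Now stratify $\tZ$ by the total preorder $\preceq_q$. Every $\fS_n$-orbit of
strata contains exactly one stratum $\Sigma$ whose equivalence classes, in
increasing order, are consecutive intervals $A_l=(n_{l-1},n_l]$ with
$0=n_0<\dots<n_m=n$. The subgroup preserving $\Sigma$ is $\prod_l\fS(A_l)$.
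Inside $U_{\id}$, the stratum is given by $u_{n_1}=\dots=u_{n_{m-1}}=0$ and
$u_k\neq0$ for $k\notin\{n_0,\dots,n_m\}$. Hence it is an equivariant vector
bundle over $\prod_lT_{|A_l|}$, with fiber coordinates $u_0,u_n,z_1,\dots,z_n$.

A pair $(g,q)$ with $q\in\Sigma$ and $gq=q$ lies over
$\prod_lJ_{|A_l|,\theta_l}$ for a unique word
$\boldsymbol\theta=(\theta_1,\dots,\theta_m)$. Let $c$ be the number of cycles
of $g$, and put $\theta_0=\theta_{m+1}=0$. On the $dz_i$, the permutation $g$
has age $(n-c)/2$. The same holds on the cotangent space of the torus, since
invariant forms identify that space with the permutation representation minus
$m$ trivial summands. The remaining coordinates $u_{n_l}$
$(0\leqslant l\leqslant m)$ are multiplied by functions on the torus, whose
values at $q$ are $\mathbf e(\theta_{l+1}-\theta_l)$.

Write $[\,\cdot\,]$ for the truth value of a statement, and
$\des\boldsymbol\theta$ for the number of \emph{descents}, that is, of
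$1\leqslant l<m$ with $\theta_l>\theta_{l+1}$. The fractional part of
$\theta_{l+1}-\theta_l$ is $\theta_{l+1}-\theta_l+[\theta_l>\theta_{l+1}]$.
Therefore the age of $g$ at $q$, and the dimension of the subspace fixed by $g$
in the fiber through $q$, are respectively
\[
n-c+\des\boldsymbol\theta+[\theta_m\neq0]
\qquad\text{and}\qquad
c+[\theta_1=0]+[\theta_m=0].
\]
Their sum is $n+1+\des\boldsymbol\theta+[\theta_1=0]$, which does not involve
$c$. So \eqref{batyrev} gives
\begin{equation}\label{words}
1+\sum_{n\geqslant1}\frac{E_{st}(Z^{(n)})}{\LL^{n+1}}\,s^n
=\sum_{\boldsymbol\theta}\LL^{\des\boldsymbol\theta+[\theta_1=0]}\,
b_{\theta_1}\cdots b_{\theta_m},
\end{equation}
where the empty word contributes $1$. Only finitely many words contribute to
each power of $s$.

\begin{theorem}\label{series}
With $p_j=(1-s^j)/(1-\LL s^j)$, we have
\[
1+\sum_{n\geqslant1}\frac{E_{st}(Z^{(n)})}{\LL^{n+1}}\,s^n
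=\frac{(\LL-1)\prod_{j\geqslant1}p_j}{\LL-\prod_{j\geqslant1}p_j^{\,j}}.
\]
\end{theorem}

\begin{proof}
Let $N=\sum_{\boldsymbol\theta}\LL^{\des\boldsymbol\theta}
b_{\theta_1}\cdots b_{\theta_m}$. Evaluating $N$ is the classical enumeration of
words by descents \cite{M}, which goes as follows. Expand
$\LL^{\des\boldsymbol\theta}$ as $\sum_S(\LL-1)^{|S|}$, where $S$ runs over the
subsets of the set of descents, and cut the word at every position outside $S$.
This identifies the pairs $(\boldsymbol\theta,S)$ with the sequences of nonempty
strictly decreasing words. Hence $N=1/(1-Q)$, where
\[
1+(\LL-1)Q=\prod_\theta\bigl(1+(\LL-1)b_\theta\bigr)=\prod_jp_j^{\,j}.
\]
The last equality follows from Lemma \ref{block}, as exactly $j$ values of
$\theta$ satisfy $j\theta\in\mathbb Z$. An initial letter $0$ never creates a
descent, so the words beginning with $0$ contribute $b_0N$ to $N$. The right
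hand side of \eqref{words} is therefore $N+(\LL-1)b_0N=N\prod_jp_j$.
\end{proof}

\begin{remark}
Expanding the series, we get
\begin{align*}
E_{st}(Z^{(2)})&=\LL^5+2\LL^4+\LL^3,\\
E_{st}(Z^{(3)})&=\LL^7+3\LL^6+5\LL^5+2\LL^4,\\
E_{st}(Z^{(4)})&=\LL^9+4\LL^8+11\LL^7+14\LL^6+4\LL^5,\\
E_{st}(Z^{(5)})&=\LL^{11}+5\LL^{10}+17\LL^9+35\LL^8+32\LL^7+6\LL^6.
\end{align*}
These agree with Proposition 3.17 in the arXiv version of \cite{N2}, except for
the coefficient $32$, which is printed there as $30$.
\end{remark}

\section{Minimal model as a Proj}

In this section we assume $n\geqslant2$.

\begin{theorem}[Nagai]\label{minimal}
The variety $Z$ has a projective birational modification $\nu:Y\to Z$ with the
following properties.
\begin{enumerate}[\rm (i)]
\item The singularities of $Y$ are Gorenstein terminal quotient singularities.
\item We have $K_Y=\nu^*K_Z$, and the exceptional locus of $\nu$ is a divisor.
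\item The fibers of $Y\to B$ over $t\neq0$ are $\Hilb^n(\CC^*\times\CC)$, and
the central fiber has $V$-normal crossings.
\end{enumerate}
\end{theorem}

The model is defined as follows. For $i\neq j$, let $\mathcal I_{ij}$ be the
ideal sheaf of the closed subscheme $\{x_j/x_i=1,\ z_i=z_j\}$ of $\tZ$. With
$\pi:\tZ\to Z$ the quotient map, we set
\[
\mathcal R=\bigoplus_{m\geqslant0}\ \bigcap_{i<j}\mathcal I_{ij}^{\,2m},
\qquad Y=\Proj_Z\,(\pi_*\mathcal R)^{\fS_n}.
\]

\subsection{}\label{hilb}
We first see what this construction gives for a smooth surface. The following
facts about the Hilbert--Chow morphism $h:\Hilb^k(\CC^2)\to\Sym^k(\CC^2)$,
$k\geqslant2$, are classical (\cite{F1,F2} and \cite{Be}, \S6). It is a
projective crepant resolution, and its exceptional locus is a prime divisor
$D$, the preimage of the non-reduced cycles. Over the cycles with at least $k-1$
distinct points, $\Hilb^k(\CC^2)$ is the quotient by $\fS_k$ of the blowing-up
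of $(\CC^2)^k$ along the pairwise diagonals, and the quotient map has
ramification index two over $D$.

It follows that a symmetric function vanishes to order at least $m$ along $D$ if
and only if it vanishes to order at least $2m$ along each pairwise diagonal.
Moreover, $-D$ is $h$-ample. Indeed, take an effective ample divisor $A$ not
containing $D$. As $\Sym^k(\CC^2)$ is $\mathbb Q$-factorial, we can write
$h^*h_*A=A+cD$ with $c\geqslant0$. Then $-cD$ is $h$-ample, and $c\neq0$ since
$h$ is not finite.

Now take products. Let $\sim$ be an equivalence relation on $\{1,\dots,n\}$ with
classes $C_1,\dots,C_r$. The group $W=\prod_b\fS(C_b)$ acts on
$M=\CC\times(\CC^2)^n$, with coordinates $(w_0,(\xi_i,z_i)_i)$, by permuting the
pairs. We obtain a projective crepant resolution
\[
h:H=\CC\times\prod_{b=1}^r\Hilb^{|C_b|}(\CC^2)\longrightarrow M/W.
\]
If $D$ now denotes its reduced exceptional divisor, then $-D$ is $h$-ample and
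\begin{equation}\label{rees}
\bigoplus_{m\geqslant0}h_*\mathcal O_H(-mD)=\bigoplus_{m\geqslant0}
\Bigl(\,\bigcap_{i<j,\ i\sim j}(\xi_i-\xi_j,\,z_i-z_j)^{2m}\Bigr)^W.
\end{equation}
Hence the algebra on the right is finitely generated, and its $\Proj$ is $H$.

The case $r=1$, $w_0=t$, $\xi_i=x_i$ already shows that the part of $Y$ over
$t\neq0$ is $\CC^*\times\Hilb^n(\CC^*\times\CC)$. The next lemma supplies
suitable coordinates at every point.

\begin{lemma}\label{local}
Let $q\in\tZ$ and $G=\Stab(q)$. Write $i\sim j$ if $(x_j/x_i)(q)=1$ and
$z_i(q)=z_j(q)$, and let $C_b$, $W$ and $M$ be as above. Then $W$ is a normal
subgroup of $G$. Every sufficiently small $G$-invariant affine neighborhood $U$
of $q$ has a $W$-equivariant open embedding $(w_0,(\xi_i,z_i)_i):U\to M$ such
that
\begin{enumerate}[\rm (a)]
\item $\mathcal I_{ij}|_U=(\xi_i-\xi_j,\,z_i-z_j)$ if $i\sim j$, and
$\mathcal I_{ij}|_U=\mathcal O_U$ otherwise;
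\item $t=w_0w_1\cdots w_r$, where $w_b$ for $b\geqslant1$ is the mean of the
$\xi_i$ with $i\in C_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $i\sim j$, then $i\preceq_qj\preceq_qi$. So after renumbering we may assume
that $q\in U_{\id}$ and that $C_1,\dots,C_r$ are consecutive intervals. Let
$\bar x_b$ be the mean of the $x_i$ with $i\in C_b$, and define rational
functions
\begin{gather*}
w_0=\bar x_1,\qquad w_b=\bar x_{b+1}/\bar x_b\quad(0<b<r),\qquad
w_r=t/\bar x_r,\\
v_i=x_i/\bar x_b,\qquad \xi_i=w_b+v_i-1\qquad(i\in C_b).
\end{gather*}
The rational map $\Phi=(w_0,(\xi_i,z_i)_i):\tZ\dashrightarrow M$ is
$W$-equivariant. The $v_i$ have mean $1$ on each class. This gives (b), and
shows that all the $w_b$ and $v_i$ are affine linear functions of the
components of $\Phi$. Each $v_i$ is regular at $q$ with value $1$, because
$1/v_i$ is the mean of the $x_j/x_i$ with $j\sim i$. Putting $v_0=v_{n+1}=1$,
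we have
\[
u_k=\begin{cases}
w_b\,v_{k+1}/v_k&\text{if }k=|C_1|+\dots+|C_b|,\quad 0\leqslant b\leqslant r,\\
v_{k+1}/v_k&\text{otherwise.}
\end{cases}
\]
These formulas show that the $w_b$, and hence $\Phi$, are regular at $q$. They
also express the coordinates $u_k$ through rational functions on $M$ that are
regular at $\Phi(q)$. As $\dim M=\dim\tZ$, the map $\Phi$ is birational and is
an isomorphism near $q$.

Since $W$ fixes $\Phi(q)$ and $\Phi^{-1}$ is equivariant, $W$ fixes $q$. The
group $G$ preserves the relation $\sim$, so it normalizes $W$. Finally, (a)
holds because $\xi_j-\xi_i=v_i\,(x_j/x_i-1)$ for $i\sim j$, while
$\mathcal I_{ij}$ is the unit ideal at $q$ for $i\not\sim j$.
\end{proof}

\subsection{}
We now prove Theorem \ref{minimal}, leaving terminality to \S\ref{terminal}.
Take $q$ and $U$ as in Lemma \ref{local}, with $U$ so small that no element
outside $G$ has a fixed point in it. Then $U/G\to Z$ is \'etale, and
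$(\pi_*\mathcal R)^{\fS_n}$ pulls back to the algebra $\mathcal R(U)^G$. Indeed,
after completion at the image of any $q'\in U$, the degree $m$ parts of both
algebras become the $\Stab(q')$-invariants of the completion of $\mathcal R_m$
at $q'$; the case $m=0$ is the \'etaleness. The assertions to be proved are
\'etale local on $Z$, so we may work over $U/G$.

By Lemma \ref{local}(a), the algebra $\mathcal R(U)^W$ is the restriction of
\eqref{rees} to the open subset $U/W$ of $M/W$. So it is finitely generated, and
its $\Proj$ is the smooth variety $\widehat U=h^{-1}(U/W)\subset H$. The finite
group $\Gamma=G/W$ acts on this graded algebra, hence on $\widehat U$. Taking
invariants, we find that $\mathcal R(U)^G$ is finitely generated and that
\[
Y\times_Z(U/G)=\Proj\mathcal R(U)^G=\widehat U/\Gamma .
\]
Consequently $(\pi_*\mathcal R)^{\fS_n}$ is a finitely generated
$\mathcal O_Z$-algebra, and $\nu:Y\to Z$ is projective and birational. Its
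exceptional locus is locally the image of $D\cap\widehat U$, hence a divisor.

By Lemma \ref{quotient}, $\omega$ generates the canonical sheaf of $U/W$. Since
$h$ is crepant, $\omega$ is a nowhere vanishing regular form on $\widehat U$,
and it is $\Gamma$-invariant. The map $(w_0,\dots,w_r):H\to\CC^{r+1}$ is smooth,
because it is equivariant for the action of $\CC^{r+1}$ that translates the
$r+1$ factors of $H$ separately. By Lemma \ref{local}(b), the invariant function
$t$ therefore defines a reduced normal crossing divisor on $\widehat U$. Lemma
\ref{quotient}, applied to $\Gamma$ and $\widehat U$, now shows that $Y$ has
Gorenstein quotient singularities, that its central fiber has $V$-normal
crossings, and that $\omega$ generates its canonical sheaf. As $\omega$ also
generates that of $Z$, we have $K_Y=\nu^*K_Z$.

\subsection{}\label{terminal}
It remains to show that $\ord_F\omega>0$ for every exceptional prime divisor $F$
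over $Y$. This is clear if the center of $F$ meets the smooth locus of $Y$. Now
$Y$ is smooth where $t\neq0$, by \S\ref{hilb}. It is also smooth where
$\prod_{i\neq j}(z_i-z_j)\neq0$, for there $\fS_n$ acts freely on $\tZ$ and
$\nu$ is an isomorphism. We may thus assume that both functions vanish along
$F$.

Regard $F$ as a divisor over $Z$, and choose $\tF$ over $\tZ$ and $e$ as in
\S\ref{hurwitz}. Then $\ord_{\tF}t\geqslant e$ and, after renumbering,
$\ord_{\tF}(z_1-z_2)\geqslant1$. By \eqref{omega},
\[
\frac{\omega}{t\,(z_1-z_2)}=\frac{dt}{t}\wedge\frac{dx_1}{x_1}\wedge
\frac{d(z_1-z_2)}{z_1-z_2}\wedge
\bigwedge_{i=2}^n\Bigl(\frac{dx_i}{x_i}\wedge dz_i\Bigr).
\]
Each $1$-form on the right is either a logarithmic derivative or the
differential of a regular function, so their product has at most a simple pole
along $\tF$. Together with \eqref{RH}, this gives
\[
e\,(\ord_F\omega+1)=\ord_{\tF}\omega+1
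\geqslant\ord_{\tF}t+\ord_{\tF}(z_1-z_2)\geqslant e+1 .
\]
Hence $\ord_F\omega>0$, and Theorem \ref{minimal} is proved. \qed

\end{document}
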